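# A short proof of the sharp higher-order Sobolev trace inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Yang proved sharp Sobolev trace and Lebedev–Milin inequalities of every order on the unit ball. He reduced them to Beckner's inequalities on the sphere by expanding a Poisson integral in hypergeometric series. We carry out the reduction with the product rule and Green's formula. The boundary values it requires are read off from a second-order equation and its first normal derivative. The proof gives the sharp constants and all extremals, and it corrects one coefficient in the original statement. We also include a short proof of Yang's half-space inequality.

## 1. The theorems

Fix integers $m\ge1$ and $n\ge 2m+1$. Functions are real-valued. Let $\mathbb B\subset\mathbb R^{n+1}$ be the unit ball, $\mathbb S$ its boundary, $\omega_n$ the area of $\mathbb S$, and $\nu$ the outer normal. Write
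$$
a=\frac{n-1}2,\qquad \rho=\frac{1-|x|^2}{2},\qquad \langle f,g\rangle=\int_{\mathbb S}fg\,d\sigma,\qquad \nabla^{2k}=\Delta^k,\qquad \nabla^{2k+1}=\nabla\Delta^k .
$$
The operator $B=(-\Delta_{\mathbb S}+a^2)^{1/2}$ multiplies spherical harmonics of degree $\ell$ by $\ell+a$. Put
$$
P_{2j+1}=\frac{\Gamma(B+j+1)}{\Gamma(B-j)}=B\prod_{i=1}^j(B^2-i^2),\qquad
c_j=\frac{\Gamma(j+1)\Gamma(\frac12)}{\Gamma(j+\frac12)}=\prod_{i=1}^j\frac{2i}{2i-1}.
$$
Define self-adjoint differential operators on $\mathbb S$ by $Q_m=1$ and
$$
Q_j=\frac{c_m}{c_j}\,\frac{P_{2m+1}}{P_{2j+1}}=\prod_{i=j+1}^m\frac{2i}{2i-1}(B^2-i^2)\qquad(0\le j<m),
$$
$$
T_m=\sum_{0\le k<m/2}(m-2k)\,Q_kQ_{m-k}+\begin{cases}0,&m\text{ odd},\\ (a-\frac m2)\,Q_{m/2}^2,&m\text{ even}.\end{cases}\tag{1}
$$

Call $v\in C^\infty(\overline{\mathbb B})$ an *admissible extension* of $f\in C^\infty(\mathbb S)$ if, on $\mathbb S$,
$$
\begin{aligned}
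(-\Delta)^kv&=Q_{m-k}f&&(0\le 2k\le m),\\
\partial_\nu(-\Delta)^kv&=(m-k-a)\,Q_{m-k}f&&(0\le 2k\le m-1).
\end{aligned}\tag{2}
$$
These are exactly the boundary conditions of [Y, Theorems 1.6 and 1.7]. For such $v$ set
$$
\mathcal E(v)=\int_{\mathbb B}|\nabla^{m+1}v|^2\,dx+\langle f,T_mf\rangle .
$$
Define the Poisson integrals
$$
E_jf(x)=\gamma_j\int_{\mathbb S}\frac{\rho(x)^{2j+1}}{|x-\xi|^{n+1+2j}}\,f(\xi)\,d\sigma(\xi),\qquad
\gamma_j=\frac{\Gamma(\frac{n+1}2+j)}{\pi^{n/2}\,\Gamma(j+\frac12)} .
$$
When $n>2m+1$, put
$$
p=\frac{2n}{n-2m-1},\qquad S=\frac{\Gamma(\frac{n+2m+1}2)}{\Gamma(\frac{n-2m-1}2)}\,\omega_n^{(2m+1)/n}.
$$

**Theorem 1 (ball).** *Let $f\in C^\infty(\mathbb S)$. Then $E_mf$ is an admissible extension of $f$, and the following hold for every admissible extension $v$.*

**(i)** *We have*
$$
\mathcal E(v)=c_m\langle f,P_{2m+1}f\rangle+\int_{\mathbb B}|\nabla^{m+1}(v-E_mf)|^2\,dx,\tag{3}
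$$
*and the last integral vanishes only if $v=E_mf$.*

**(ii)** *If $n>2m+1$, then*
$$
c_mS\,\|f\|_{L^p(\mathbb S)}^2\le\mathcal E(v).
$$
*Equality holds if and only if $v=E_mf$ and $f(\xi)=c\,(1-x_0\cdot\xi)^{(2m+1-n)/2}$ for some $c\in\mathbb R$, $x_0\in\mathbb B$. For $f=1$ the extremal is*
$$
E_m1=\sum_{k=0}^m\frac{(a-m)_k(-m)_k}{(-2m)_k}\,\frac{(2\rho)^k}{k!},\tag{4}
$$
*where $(t)_k=t(t+1)\cdots(t+k-1)$ and $(t)_0=1$.*

**(iii)** *If $n=2m+1$ and $\bar f$ is the mean of $f$, then*
$$
\log\Big(\frac1{\omega_n}\int_{\mathbb S}e^{n(f-\bar f)}d\sigma\Big)\le\frac{n}{2^{n+1}\pi^{(n+1)/2}\,\Gamma(\frac{n+1}2)}\;\mathcal E(v).
$$
*Equality holds if and only if $v=E_mf$ and $f(\xi)=c-\log(1-x_0\cdot\xi)$ for some $c\in\mathbb R$, $x_0\in\mathbb B$.*

For the half-space $\mathbb R^{n+1}_+=\{(x,y):x\in\mathbb R^n,\ y>0\}$, assume $n>2m+1$. Let $\mathcal H$ be the space of $U\in L^{2(n+1)/(n-2m-1)}(\mathbb R^{n+1}_+)$ whose derivatives of order $m+1$ all lie in $L^2$. It contains $W^{m+1,2}(\mathbb R^{n+1}_+)$ by the Sobolev embedding.

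**Theorem 2 (half-space).** *Let $U\in\mathcal H$ have trace $f$, and suppose that $\partial_y\Delta^kU|_{y=0}=0$ for $0\le 2k\le m-1$. Then*
$$
c_mS\,\|f\|^2_{L^p(\mathbb R^n)}\le\int_{\mathbb R^{n+1}_+}|\nabla^{m+1}U|^2\,dx\,dy .
$$
*Equality holds if and only if, for some $c\in\mathbb R$, $\lambda>0$ and $\xi_0\in\mathbb R^n$,*
$$
U(x,y)=c\int_{\mathbb R^n}\frac{y^{2m+1}}{(|x-\xi|^2+y^2)^{\frac{n+1}2+m}}\,\big(\lambda^2+|\xi-\xi_0|^2\big)^{\frac{2m+1-n}2}\,d\xi .\tag{5}
$$
*The functions (5) satisfy the hypotheses, and also*
$$
\Delta^kU|_{y=0}=\frac{c_m}{c_{m-k}}\,\Delta_x^kf\qquad(0\le2k\le m).\tag{6}
$$

### Comparison with the statements printed in [Y]

These theorems contain the three main theorems of [Y], with the following necessary corrections.

1. **The coefficient of $Q_0$.** In [Y] the term $k=0$ of (1) has coefficient $a$ instead of $m$. The difference is the term $\int_{\mathbb S}\partial_rV_m\,\Delta^mV_m$, which is dropped in [Y, (4.15)]. The two operators agree when $n=2m+1$.

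   When $n>2m+1$, their difference $(a-m)Q_0$ is positive definite, since $B\ge a>m$. So **Theorem 1(ii) implies the printed inequality**, and shows that the printed one is strict for $f\ne0$. For example, take $m=1$, $n=5$, $f=1$ and $v=1+\rho$. Both sides of (ii) equal $12\omega_5$, while the printed right side is $18\omega_5$. Our $T_1=-2\Delta_{\mathbb S}+\frac{(n+1)(n-3)}2$ is the operator of Ache and Chang [AC].

2. **The extremals on the ball.** The exponent $(2m+1-n)/4$ in [Y, Theorem 1.6] should be $(2m+1-n)/2$, as in Beckner's theorem quoted there.

3. **The half-space.** In [Y], condition (6) is assumed, with $\Gamma(m-k-1)$ misprinted for $\Gamma(m-k+1)$. We do not need this assumption. We use $\mathcal H$ because the nonzero extremals are not in $W^{m+1,2}$ when $n\le4m+2$: their traces are not in $L^2$.

## 2. Earlier proofs, and what is new

The case $m=0$ is due to Lebedev–Milin, Escobar [E] and Beckner [B]. The case $m=1$ is due to Ache–Chang [AC], and $m=2$ to Ngô–Nguyen–Phan [NNP] and Case–Luo [CL].

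Yang [Y] treated all $m$. He identifies a weighted version of $E_mf$ with a scattering solution on hyperbolic space, and expands it using the Funk–Hecke formula and Gegenbauer polynomials. He then computes each $\Delta^kE_mf$ as a series of hypergeometric functions, and evaluates these series and their derivatives on $\mathbb S$ by Gauss's formula.

Flynn–Lu–Yang [FLY] and Gong–Yang–Zhang [GYZ] later proved more general trace inequalities on the ball. They use scattering theory together with families of conformally covariant boundary operators. On the half-space, general results are due to Case [C] and Cora–Musina [CM].

**What is new** is a proof of Theorem 1, in its corrected form, in which the extension is never expanded or evaluated. The key is Step 2 below. We restrict a second-order equation and its first derivative to $\mathbb S$. This produces both lines of (2), and it produces $c_mP_{2m+1}$ one factor at a time. No scattering theory, conformal covariance, Funk–Hecke formula, or Gegenbauer or hypergeometric function is used.

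**Credit for ingredients.** The operators $L_j$ below and their Dirichlet problem were studied by Liu–Peng [LP]. The identity $\Delta L_j=L_{j-1}\Delta$ and the check that $L_j$ annihilates the Poisson kernel come from the theory of polyharmonic functions; see Borichev–Hedenmalm [BH] and Liu–Perälä–Si [LPS]. Half-space analogues of (10) and (11) appear in [RY], [Y, §5] and [CM]. We prove all these identities here. Steps 3 and 4 are the usual Green's formula and Dirichlet principle, as in [Y]. The proof of Theorem 2 is the Cauchy–Schwarz argument of Einav–Loss [EL], applied after even reflection, and we claim no novelty for that method.

**What is quoted.** Apart from textbook facts, we use only the classical inequalities of Beckner [B] and Lieb [L] on the boundary. These are the same inputs that [Y] quotes without proof.

* **(B1)** If $n>2m+1$ and $f\in C^\infty(\mathbb S)$, then $S\|f\|_p^2\le\langle f,P_{2m+1}f\rangle$. Equality holds exactly for $f=c(1-x_0\cdot\xi)^{(2m+1-n)/2}$ with $x_0\in\mathbb B$.
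* **(B2)** If $f\in C^\infty(\mathbb S)$ and $n=2m+1$, then $\log\big(\omega_n^{-1}\int_{\mathbb S}e^{n(f-\bar f)}\big)\le\frac{n}{2(n-1)!\,\omega_n}\langle f,P_nf\rangle$. Equality holds exactly for $f=c-\log(1-x_0\cdot\xi)$ with $x_0\in\mathbb B$.
* **(L)** If $n>2m+1$ and $f\in\dot H^{m+1/2}(\mathbb R^n)$, then $S\|f\|_p^2\le\int|\eta|^{2m+1}|\hat f|^2d\eta$. Equality holds exactly for $f=c(\lambda^2+|x-\xi_0|^2)^{(2m+1-n)/2}$ with $\lambda>0$.

The Fourier transform on $\mathbb R^d$ is $\hat f(\eta)=(2\pi)^{-d/2}\int e^{-ix\cdot\eta}f(x)\,dx$.

## 3. Proof of Theorem 1

Put
$$
D=x\cdot\nabla+a,\qquad L_j=\rho\Delta+2j(D-j).
$$
In polar coordinates $r^2\Delta=(r\partial_r)^2+2a\,r\partial_r+\Delta_{\mathbb S}$. Hence
$$
D=\partial_\nu+a\quad\text{and}\quad D^2=\Delta+B^2\qquad\text{on }\mathbb S.\tag{7}
$$
Since $\nabla\rho=-x$ and $\Delta\rho=-2(a+1)$, the product rule gives
$$
\begin{aligned}
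D(\rho^su)&=\rho^sDu-s\rho^{s-1}|x|^2u,\\
\Delta(\rho^su)&=\rho^s\Delta u-2s\rho^{s-1}(D+1)u+s(s-1)\rho^{s-2}|x|^2u .
\end{aligned}\tag{8}
$$

We use two standard facts about harmonic functions. First, $\gamma_0=2/\omega_n$, so $E_0f$ is the harmonic extension of $f$, which is smooth on $\overline{\mathbb B}$. Second, every harmonic $h\in C^\infty(\overline{\mathbb B})$ satisfies $Dh=Bh$ on $\mathbb S$, because $D$ multiplies homogeneous harmonic polynomials of degree $\ell$ by $\ell+a$.

### Step 1. The function $E_jf$ is smooth on $\overline{\mathbb B}$, equals $f$ on $\mathbb S$, and satisfies $L_jE_jf=0$

Fix $\xi\in\mathbb S$ and let $G_j=\gamma_j|x-\xi|^{-n-1-2j}$. The kernel of $E_j$ is $K_j=\rho^{2j+1}G_j$. We have
$$
x\cdot\nabla|x-\xi|^2=|x-\xi|^2-2\rho,\qquad (n+1+2j)\gamma_j=(2j+1)\gamma_{j+1}.
$$
So direct differentiation gives
$$
(D+j+1)G_j=(2j+1)\rho\,G_{j+1},\qquad \Delta G_j=(2j+2)(2j+1)\,G_{j+1}.\tag{9}
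$$

Apply (8) with $s=2j+1$. In $L_jK_j$ the terms containing $|x|^2$ cancel, and by (9)
$$
L_jK_j=\rho^{2j+1}\big[\rho\Delta G_j-(2j+2)(D+j+1)G_j\big]=0 .
$$
The first identities in (8) and (9) also give
$$
\rho(D+j+1)K_j=(2j+1)\big(K_{j+1}-|x|^2K_j\big).
$$
Integrating against $f$, we obtain $L_jE_jf=0$ and
$$
E_{j+1}f=|x|^2E_jf+\frac{\rho}{2j+1}\,(D+j+1)E_jf\qquad\text{in }\mathbb B.\tag{10}
$$
By induction from $E_0f$, (10) shows that $E_jf$ is smooth on $\overline{\mathbb B}$ and equals $f$ on $\mathbb S$.

### Step 2. The equation determines the boundary values

Let $V=E_mf$ and $u_j=(-\Delta)^{m-j}V$ for $-1\le j\le m$. By (8) with $s=1$, and $\Delta D=(D+2)\Delta$,
$$
\Delta L_j=\big[\rho\Delta-2(D+1)+2j(D+2-j)\big]\Delta=L_{j-1}\Delta .
$$
So $L_mV=0$ implies $L_ju_j=0$ for $0\le j\le m$. That is,
$$
\rho\,u_{j-1}=2j\,(D-j)\,u_j\qquad\text{on }\overline{\mathbb B}.\tag{11}
$$

Let $1\le j\le m$. Restricting (11) to $\mathbb S$ gives
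$$
Du_j=j\,u_j\qquad\text{on }\mathbb S.\tag{12}
$$
Now apply $D+j$ to (11) and then restrict to $\mathbb S$. By (7) and (8),
$$
-u_{j-1}=2j\,(D^2-j^2)u_j=2j\big[-u_{j-1}+(B^2-j^2)u_j\big].
$$
Thus $u_{j-1}=\frac{2j}{2j-1}(B^2-j^2)u_j$ on $\mathbb S$. Since $u_m=f$ there,
$$
u_j=Q_jf\qquad\text{on }\mathbb S\quad(0\le j\le m).\tag{13}
$$
Equations (12) and (13) with $j=m-k$ give (2), so $V$ is admissible.

For $j=0$, (11) says $u_{-1}=0$. Hence $\Delta^{m+1}V=0$ and $u_0$ is harmonic. Therefore
$$
Du_0=BQ_0f=c_mP_{2m+1}f\qquad\text{on }\mathbb S.\tag{14}
$$

### Step 3. The energy of $V$

Let $I_k=\int_{\mathbb B}u_k\,u_{m-1-k}$, so that $I_{-1}=0$. For $0\le k<m/2$, Green's formula and (12)–(14) give
$$
\begin{aligned}
I_k-I_{k-1}&=\int_{\mathbb B}\big(u_{m-k}\Delta u_k-u_k\Delta u_{m-k}\big)=\langle u_{m-k},Du_k\rangle-\langle u_k,Du_{m-k}\rangle\\
&=\delta_{k0}\,c_m\langle f,P_{2m+1}f\rangle-(m-2k)\langle f,Q_kQ_{m-k}f\rangle .
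\end{aligned}
$$
Summing up to $q=\lfloor(m-1)/2\rfloor$,
$$
I_q+\sum_{0\le k<m/2}(m-2k)\langle f,Q_kQ_{m-k}f\rangle=c_m\langle f,P_{2m+1}f\rangle .
$$
If $m$ is odd, then $I_q=\int_{\mathbb B}u_q^2=\int_{\mathbb B}|\nabla^{m+1}V|^2$. If $m$ is even, one more integration by parts, with (12) and (13), gives
$$
I_q=-\int_{\mathbb B}u_{m/2}\,\Delta u_{m/2}=\int_{\mathbb B}|\nabla^{m+1}V|^2+\Big(a-\frac m2\Big)\langle f,Q_{m/2}^2f\rangle .
$$
In both cases, by (1),
$$
\mathcal E(V)=c_m\langle f,P_{2m+1}f\rangle.\tag{15}
$$

### Step 4. General admissible extensions

Let $w=v-V$. Both $v$ and $V$ satisfy (2), so $\nabla^iw=0$ on $\mathbb S$ for $0\le i\le m$. We may therefore integrate by parts $m+1$ times without boundary terms:
$$
\int_{\mathbb B}\nabla^{m+1}w\cdot\nabla^{m+1}V=\int_{\mathbb B}w\,(-\Delta)^{m+1}V=0 .
$$
Hence $\mathcal E(v)=\mathcal E(V)+\int_{\mathbb B}|\nabla^{m+1}w|^2$. With (15), this is (3).

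In the same way, $\int_{\mathbb B}|\nabla^iw|^2=-\int_{\mathbb B}\nabla^{i-1}w\cdot\nabla^{i+1}w$ for $1\le i\le m$. So $\nabla^{m+1}w=0$ forces $\nabla^mw,\dots,\nabla w$ to vanish in turn. Since $w=0$ on $\mathbb S$, it follows that $w=0$. This proves (i).

### Step 5. Conclusion

The inequality and equality cases in (ii) follow from (i) and (B1). Those in (iii) follow from (i) and (B2). To check the constant there, note that $c_m=4^m(m!)^2/(2m)!$, and that $\omega_n=2\pi^{m+1}/m!$ for $n=2m+1$. Thus
$$
2(n-1)!\,\omega_n\,c_m=2^{n+1}\pi^{(n+1)/2}\,\Gamma(\tfrac{n+1}2).
$$

It remains to verify (4). By (10) and $|x|^2=1-2\rho$, we have $E_m1=\sum_{k=0}^m\alpha_k\rho^k$ with constants $\alpha_k$ and $\alpha_0=1$. By (8),
$$
L_m\rho^k=k(k-1-2m)\rho^{k-1}-2(k-m)(k+a-m)\rho^k .
$$
So $L_mE_m1=0$ gives
$$
(k+1)(k-2m)\,\alpha_{k+1}=2(k-m)(k+a-m)\,\alpha_k\qquad(0\le k<m),
$$
which is (4). $\qquad\blacksquare$

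## 4. Proof of Theorem 2

By induction on $k$, the boundary hypothesis is equivalent to the vanishing of $\partial_y^iU|_{y=0}$ for all odd $i\le m$. So it holds exactly when the even extension of $U$ lies in the homogeneous Sobolev space $\dot H^{m+1}(\mathbb R^{n+1})$. We denote this extension by $U$ as well.

Write $\zeta=(\eta,\tau)$ for the variable dual to $(x,y)$. The usual formula for the trace and the beta integral read
$$
\hat f(\eta)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\hat U(\eta,\tau)\,d\tau,\qquad
\int_{\mathbb R}\frac{d\tau}{|\zeta|^{2j+2}}=\frac{\pi}{c_j\,|\eta|^{2j+1}} .\tag{16}
$$
The Cauchy–Schwarz inequality in $\tau$, followed by Plancherel's theorem, gives
$$
c_m\int_{\mathbb R^n}|\eta|^{2m+1}|\hat f|^2\,d\eta\le\frac12\int_{\mathbb R^{n+1}}|\zeta|^{2m+2}|\hat U|^2\,d\zeta=\int_{\mathbb R^{n+1}_+}|\nabla^{m+1}U|^2 .\tag{17}
$$
Together with (L), this proves the inequality.

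For $f\in\dot H^{m+1/2}(\mathbb R^n)$, define $U_j$ by
$$
\hat U_j=\sqrt{2/\pi}\;c_j\,|\eta|^{2j+1}|\zeta|^{-2j-2}\,\hat f(\eta).
$$
By the equality case of Cauchy–Schwarz, equality holds in (17) exactly when $U=U_m$. For every such $f$, the second formula in (16) shows that $U_m$ is an even element of $\dot H^{m+1}(\mathbb R^{n+1})$. Applying (16) to $\Delta^kU_m$, with $j=m-k$, shows that $U_m$ has trace $f$ and satisfies (6).

Finally we identify $U_m$. Its starting point $U_0$ has Fourier transform $e^{-|y||\eta|}\hat f$ in $x$, so $U_0$ is the classical Poisson integral of $f$. The operator $y\partial_y$ corresponds to $-1-\tau\partial_\tau$, and
$$
(2j+2+\tau\partial_\tau)|\zeta|^{-2j-2}=(2j+2)\,|\eta|^2|\zeta|^{-2j-4}.
$$
Hence $U_{j+1}=U_j-\frac{y}{2j+1}\partial_yU_j$. One differentiation shows that the kernels
$$
k_j(x,y)=\gamma_j\,y^{2j+1}\big(|x|^2+y^2\big)^{-\frac{n+1}2-j}
$$
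obey the same recursion, and $k_0$ is the classical Poisson kernel. Therefore $U_m(\cdot,y)=k_m(\cdot,y)*f$ for $y>0$. Combining this with the equality case of (L) gives exactly the functions (5). $\qquad\blacksquare$
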